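\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\operatorname{sd}}

\begin{document}
\title{Strategy-Proof Linking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Linking many independent decisions achieves approximate efficiency without money in Bayesian equilibrium. We ask whether it can do so in dominant strategies. It cannot, for any number of agents, unless a single decision can be made efficiently in dominant strategies with budget-balanced transfers. Efficiency returns if truth-telling may fail to be ex post optimal with a small probability $\pi$, and we determine the cost exactly. With $K$ decisions, and $\pi$ vanishing faster than polynomially but slower than exponentially, the least welfare loss per decision is $(\kappa+o(1))\sqrt{2\log(1/\pi)/K}$. The constant $\kappa$ measures the unavoidable volatility of the budget in the single decision. We apply these results to voting, object allocation and public projects.

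\bigskip
\noindent Keywords: linking decisions; strategy-proofness; budget balance; mechanisms without transfers.

\noindent JEL codes: C72, D71, D82.
\end{abstract}

\section{Introduction}\label{s:intro}

We study a group that must make many collective decisions without using money. Each member privately knows his preferences over each decision. Jackson and Sonnenschein (2007) show that such a group can approach efficiency by \emph{linking} the decisions: each agent's reports are required to match the prior distribution of his types. Their argument is Bayesian. An agent has no reason to rearrange his reports because he does not know what the others will say about any particular decision.

This ignorance can be hard to arrange. Consider two coalition partners who settle a long list of proposals. On each proposal, a partner is for or against, strongly or weakly. A quota limits the number of strong positions he may declare. If he learns where the other will take a strong position, he may want to spend his quota elsewhere. He then has a reason to spy, to delay and to conceal his intentions. A strategy-proof mechanism would remove these reasons. The question is whether a list long enough allows \emph{some} strategy-proof mechanism to be approximately efficient.

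We study this question for any number of agents and any finite sets of types and decisions. Mechanisms may be random, may depend on the prior and need not use quotas. The answer turns on an auxiliary problem with a single decision in which money \emph{is} available. We say that condition (BB) holds if, in that problem, an efficient rule can be implemented in dominant strategies with a balanced budget, at every set of exchange rates between the agents' utilities that supports efficiency.

Our first result is that if (BB) fails, then the welfare loss per decision of strategy-proof mechanisms is bounded away from zero, however many decisions are linked. The same is true of approximately strategy-proof mechanisms. The condition already fails for the two coalition partners.

Our second result describes the passage from this impossibility to efficiency. Suppose that truth-telling must be exactly optimal ex post except on an event of probability $\pi$. With $K$ decisions and $\log K\ll\log(1/\pi)\ll K$, the least loss per decision is
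\[
(\kappa+o(1))\sqrt{\frac{2\log(1/\pi)}{K}}.
\]
The constant $\kappa$ is zero if and only if (BB) holds. When the supporting exchange rates are unique, $\kappa$ is the smallest standard deviation of the budget among efficient dominant-strategy mechanisms for a single decision.

To see why budgets matter in a model without money, suppose that the agents' types happen to line up in a slightly unusual way across the decisions. An agent who knows the others' reports may be able to alter his own so that the whole profile looks usual again. If (BB) fails, then there is a pattern at which the payoffs that the agents can separately secure in this way add up to more than the first best. No outcome at that pattern can keep all of them honest. The designer must therefore waste surplus at the usual profiles, in proportion to how unusual a pattern she wants to withstand.

We give two further applications. For objects with values uniform on a fine grid in $[0,1]$, we compute the limit of $\kappa$ for every number of agents. With two agents it is $1/\sqrt{90}$. For public projects, we show that $\kappa$ is positive on all fine grids.

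\subsection{Related Literature}

\paragraph{Linking decisions} Jackson and Sonnenschein (2007) establish approximate efficiency in Bayesian equilibrium. Matsushima, Miyazaki and Yagi (2010) and Ball and Kattwinkel (2023) relate implementation by quotas to implementation by transfers, and hence to the cyclic monotonicity condition of Rochet (1987). Ball and Kattwinkel also obtain finite-sample guarantees and robustness to beliefs. These results concern equilibrium outcomes, and do not make an agent's optimal report independent of his beliefs. We borrow from them the idea that the other decisions can play the role of money.

\paragraph{Dominant strategies without money} Hortala-Vallve (2010) shows that strategy-proofness conflicts with efficiency when finitely many votes are linked. Guo and Conitzer (2010) and Cole, Gkatzelis and Goel (2013) bound the worst-case performance of truthful mechanisms for dividing goods. Neither an exact impossibility nor a worst-case bound rules out a vanishing expected loss under a known prior. Closest to us are Halpern, Psomas and Zhang (2026), who allocate items with random values and find a constant loss from dominant strategies with two agents. We give a criterion for general finite environments and any number of agents, allow for arbitrary randomization and disposal, and obtain matching bounds on the cost of ex post incentives that hold with high probability.

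\paragraph{Budget balance} Green and Laffont (1979) and Walker (1980) show that efficient dominant-strategy mechanisms rarely balance the budget. Holmstr\"om (1977) characterizes the exceptions on connected domains, and Lemma \ref{l:grid} is a quantitative version of his criterion. Miller (2012) connects ex post incentives in repeated games to static budget constraints. Two devices in our proofs come from work on moral hazard: adding up the gains from deviations that cannot be told apart (Legros and Matthews, 1993), and describing payoffs one welfare direction at a time (Fudenberg and Levine, 1994).

\medskip
Sections \ref{s:model} and \ref{s:main} contain the model and the theorems. Extensions and applications follow in Sections \ref{s:ext} and \ref{s:app}, and open questions in Section \ref{s:conc}. Proofs not given in the text are in the appendix.

\section{Model}\label{s:model}

\subsection{Setup}

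\paragraph{Primitives} There are $n\geq2$ agents and a finite set $D$ of decisions. Agent $i$ has a type $\theta_i$ in a finite set $\Theta_i$ and a utility $v_i(d,\theta_i)$, extended linearly to lotteries. Types are independent, and their joint distribution $P$ has full support on $\Theta=\prod_i\Theta_i$. Write $v(d,\theta)$ for the vector of utilities, $\one$ for the vector of ones, and
\[
W(\theta)=\max_{d\in D}\one\cdot v(d,\theta),\qquad D^*(\theta)=\arg\max_{d\in D}\one\cdot v(d,\theta).
\]
A rule $f:\Theta\to\Delta(D)$ is \emph{efficient} if each $f(\theta)$ is supported on $D^*(\theta)$.

\paragraph{Linking mechanisms} The agents face $K$ copies of this problem, with profiles $\theta^1,\dots,\theta^K$ drawn independently from $P$. Each agent reports his $K$ types. A \emph{mechanism} $M=(M^1,\dots,M^K)$ maps the reports $\hat{\boldsymbol\theta}\in\Theta^K$ to a lottery for each problem. There are no transfers, and agent $i$'s payoff is
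\[
\frac1K\sum_{k=1}^K v_i\big(M^k(\hat{\boldsymbol\theta}),\theta_i^k\big).
\]
The \emph{loss} $\ell(M)$ is $\E W$ minus the sum of the expected payoffs under truth-telling.

\begin{defn}
A profile in $\Theta^K$ is \emph{$\epsilon$-manipulable} if some agent gains more than $\epsilon$ by misreporting while the others tell the truth. It is \emph{manipulable} if it is $0$-manipulable. $L_K(\pi)$ is the infimum of the loss over mechanisms whose manipulable profiles have probability at most $\pi$.
\end{defn}

A deviating agent knows all the others' reports and may lie on any number of problems. Since $P$ has full support, $L_K(0)$ is the least loss among strategy-proof mechanisms.

\paragraph{Notation and assumption} Expectations, standard deviations $\sd(\cdot)$ and norms $\|\cdot\|_2$ are taken under $P$ unless stated otherwise. Write $\theta\sim_i\theta'$ if $\theta_{-i}=\theta'_{-i}$. We maintain that every agent's information matters: for each $i$, there are $\theta\sim_i\theta'$ with $D^*(\theta)\neq D^*(\theta')$.

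\subsection{The Single Decision with Money}

Transfers $t_i:\Theta\to\R$, $i=1,\dots,n$, \emph{implement} a rule $f$ if
\begin{equation}\label{IC}\tag{IC}
v_i(f(\theta),\theta_i)+t_i(\theta)\geq v_i(f(\theta'),\theta_i)+t_i(\theta')\quad\text{for all }i\text{ and }\theta\sim_i\theta'.
\end{equation}
These transfers form a polyhedron $T(f)=\prod_iT_i(f)$. If $f$ is efficient, then $T(f)$ contains the Groves transfers. The \emph{supporting weights} form the cone
\[
\Lambda=\big\{\lambda\in\R^n:\ \lambda\cdot v(d,\theta)\geq\lambda\cdot v(d',\theta)\text{ for all }\theta,\ d\in D^*(\theta),\ d'\in D\big\}.
\]
It contains $\one$ and, by Lemma \ref{l:prelim} in the appendix, lies in $\R^n_+$.

\paragraph{Key condition} Our results depend on whether the transfers can be chosen to cancel.

\begin{defn}
The environment satisfies \emph{(BB)} if there is an efficient rule $f$ such that, for every $\lambda\in\Lambda$, some $t\in T(f)$ has $\lambda\cdot t(\theta)=0$ for all $\theta$.
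\end{defn}

In particular, (BB) requires ordinary budget balance, which is the case $\lambda=\one$. To measure by how much it fails, let $\sigma_f(\lambda)=\min_{t\in T(f)}\sd(\lambda\cdot t)$ and
\begin{equation}\label{kappa}
\kappa=\inf\big\{\one\cdot y:\ y\in\R^n,\ f\text{ efficient},\ \lambda\cdot y\geq\sigma_f(\lambda)\text{ for all }\lambda\in\Lambda\big\}.
\end{equation}
Think of $y_i$ as a deposit taken from agent $i$. The deposits must cover one standard deviation of the budget at all supporting weights. If $\Lambda$ is the ray through $\one$, then $\kappa=\inf_f\sigma_f(\one)$.

\begin{lem}\label{l:kappa}
The constant $\kappa$ is finite and nonnegative. It is zero if and only if \emph{(BB)} holds.
\end{lem}

\subsection{Illustrative Example}\label{s:vote}

For the coalition partners, let $D=\{0,1\}$, $\Theta_i=\{-2,-1,1,2\}$ and $v_i(d,\theta_i)=d\,\theta_i$. An efficient rule adopts the proposal if $\theta_1+\theta_2>0$, rejects it if $\theta_1+\theta_2<0$, and may randomize at ties. We check that (BB) fails.

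Suppose that $t_1=-t_2$ implements an efficient rule. A change of report that leaves the decision unchanged must leave the agent's transfer unchanged, and hence both transfers. The six profiles with a positive sum are connected by such changes, and so are the six with a negative sum. We may thus normalize $t_1$ to be $0$ on the latter and $-p$ on the former.

At the profile $(1,-1)$, the two payoffs sum to zero. Either agent can force adoption, and either can force rejection. So agent 1 gets at least $\max\{0,1-p\}$ and agent 2 at least $\max\{0,p-1\}$, which requires $p=1$. The same argument at $(-1,1)$ requires $p=-1$, a contradiction.

\section{Main Results}\label{s:main}

\subsection{Dominant Strategies}\label{s:ds}

Part (i) of our first theorem rules out approximate efficiency even under approximate strategy-proofness. Part (ii) shows that exponentially rare exceptions do not help.

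\begin{thm}\label{t:ds}
Suppose that \emph{(BB)} fails. Then,
\begin{enumerate}[(i)]
\item there is $c>0$ such that, for every $K$, every mechanism with no $c$-manipulable profile has loss at least $c$; in particular, $\inf_KL_K(0)>0$;
\item $\liminf_{K\to\infty}L_K(e^{-\rho K})>0$ for every $\rho>0$.
\end{enumerate}
\end{thm}

Both parts rest on the following bound.

\begin{lem}\label{l:lower}
Let $M_m$ be a sequence of mechanisms for $K_m$ problems, and let $s_m>0$ tend to zero. Suppose that the $\epsilon_m$-manipulable profiles of $M_m$ have probability at most $\pi_m$, where $0\leq\epsilon_m=o(s_m)$. Suppose also that either $\pi_m=0$ for all $m$, or
\[
K_ms_m^2/2\leq\log(1/\pi_m)\quad\text{and}\quad\pi_m^{\,b}=o(s_m)\text{ for every }b>0.
\]
Then $\liminf_m\ell(M_m)/s_m\geq\kappa$.
\end{lem}

The proof identifies the unusual pattern described in the introduction. Take the least volatile budget, standardize it to a function $z$ on $\Theta$, and tilt the prior to $Q=(1+rz)P$. By linear programming duality, each agent with positive weight has a way of misreporting that turns types drawn from $Q$ into reports drawn from $P$. If the mechanism were efficient under $P$, then the weighted payoffs from these separate deviations would exceed the first best under $Q$ by $r\sigma_f(\lambda)$. The loss under $P$ must make up the difference.

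\subsection{Ex Post Incentives with High Probability}\label{s:rate}

Our second theorem shows that the bound in Lemma \ref{l:lower} is attained.

\begin{thm}\label{t:rate}
Suppose that $\log(1/\pi_K)/\log K\to\infty$ and $\log(1/\pi_K)/K\to0$. Then
\[
\lim_{K\to\infty}\frac{L_K(\pi_K)}{\sqrt{2\log(1/\pi_K)/K}}=\kappa.
\]
\end{thm}

\paragraph{Proof sketch} Fix $(f,y)$ that is nearly optimal in (\ref{kappa}). Call the reports \emph{typical} if their joint empirical distribution $\mu$ is within a distance $\eta\approx\sqrt{2\log(1/\pi_K)/K}$ of $P$. At typical reports, the mechanism applies $f$ and keeps an account for each agent. It debits the deposit $\eta y_i$, and credits the amount by which his average transfer under $\mu$ exceeds its expectation under $P$. Several transfer schemes are available, and each agent is credited according to the one least favorable to him.

The accounts must then be settled without money, by perturbing the decisions. The constraints in (\ref{kappa}) say that the required utilities can be delivered. The difficulty is that a perturbation creates incentives of its own. Mixing in a strictly incentive compatible rule would absorb them, but at a cost of the same order as the loss we want to compute. We show instead that every feasible change of utilities can be produced by perturbations that respect all the binding incentive constraints. Finally, atypical reports are met with a constant lottery, which every agent dislikes when the true profile is typical.

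\paragraph{Discussions} In every environment, Theorem \ref{t:rate} gives approximate efficiency with truth-telling exactly optimal ex post, except with any prescribed subexponential probability. When (BB) fails, as in Section \ref{s:vote}, Theorem \ref{t:ds}(ii) shows that this is the exact boundary: $L_K(\pi_K)\to0$ if and only if $\log(1/\pi_K)=o(K)$.

Some hypothesis is needed in Theorem \ref{t:ds}. Suppose that two agents share $K$ objects, each worth a common high value with probability $p$ and a common positive low value otherwise. Let each agent claim the $\lfloor pK\rfloor$ objects he values most. An object with one claimant goes to him, and every other object is assigned by a coin flip. A claim raises the agent's chance of getting the object by one half whatever the other does. This mechanism is therefore strategy-proof, and its loss vanishes by the law of large numbers.

\section{Extensions}\label{s:ext}

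\paragraph{Unequal weights} Multiplying $v_i$ by a positive constant changes no incentive in a linking mechanism. Both theorems therefore apply to every strictly positive weighting of the agents' utilities under which each agent's information matters.

\paragraph{Correlated types} In proving the theorems, we use independence across agents only to show that the constant lottery deters atypical reports. Theorem \ref{t:ds} and the lower bound in Theorem \ref{t:rate} thus hold for every $P$ with full support. Condition (BB) does not involve $P$, so correlation offers no escape from the impossibility.

\section{Other Applications}\label{s:app}

In this section, types are uniform on $\{1/N,2/N,\dots,1\}$, and $v_i(d,\theta_i)=\theta_ix_i(d)+c_i(d)$ with $x_i(d)\in[0,1]$. Let $\E_i$ average over $\theta_i$ alone, and let $\mathcal I=\prod_i(\mathrm{Id}-\E_i)$. This is the orthogonal projection whose kernel consists of the sums $\sum_ih_i(\theta_{-i})$.

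\begin{lem}\label{l:grid}
For every efficient $f$, $\ \big|\sigma_f(\one)-(n-1)\|\mathcal IW\|_2\big|\leq n/(2N)$.
\end{lem}

\begin{proof}
Take $t\in T(f)$ and let $\phi_i(\theta)=v_i(f(\theta),\theta_i)+t_i(\theta)$. If $\theta'$ raises $\theta_i$ by one step, then the increments of both $\phi_i$ and $W$ lie in $[x_i(f(\theta))/N,\ x_i(f(\theta'))/N]$, by (\ref{IC}) and efficiency respectively. For fixed $\theta_{-i}$, the lengths of these intervals sum to at most $1/N$. Hence $\phi_i-W$ varies by at most $1/N$ in $\theta_i$, and $\|\mathcal I(\phi_i-W)\|_2\leq1/(2N)$. Any function of $\theta_{-i}$ may be added to $t_i$, so $\sigma_f(\one)=\min_t\|\mathcal I\sum_it_i\|_2$. The result follows from $\sum_it_i=(n-1)W+\sum_i(\phi_i-W)$.
\end{proof}

In both applications, $W$ is the restriction of a Lipschitz function on $[0,1]^n$. Grid types can be obtained by rounding up uniform types, so $\|\mathcal IW\|_2$ converges as $N\to\infty$ to its value under the uniform distribution on $[0,1]^n$.

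\subsection{Allocating Objects}

Each object is given to one agent or discarded, and $\theta_i$ is agent $i$'s value for it.

\begin{cor}
As $N\to\infty$, $\ \kappa\to(n-1)\,n!\,\sqrt{2/(2n+2)!}$.
\end{cor}

\begin{proof}
When all values are equal, every recipient is efficient, so $\Lambda$ is the ray through $\one$. On $[0,1]^n$ we have $W=\max_i\theta_i=\int_0^1\big(1-\prod_i1_{\{\theta_i\leq a\}}\big)\,da$. Thus $\mathcal IW=-\int_0^1\prod_i\big(1_{\{\theta_i\leq a\}}-a\big)\,da$, and
\[
\|\mathcal IW\|_2^2=\int_0^1\!\!\int_0^1(\min\{a,b\}-ab)^n\,da\,db=\frac{2(n!)^2}{(2n+2)!}.
\]
Now apply Lemma \ref{l:grid}.
\end{proof}

The limit is positive for every $n$, so on fine grids no strategy-proof mechanism allocates many objects almost efficiently. It decays exponentially in $n$.

\subsection{Public Projects}

Each project costs $C\in(0,n)$, shared equally if it is built. Thus $v_i(d,\theta_i)=d\,(\theta_i-C/n)$ for $d\in\{0,1\}$.

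\begin{cor}
For all large $N$, $\kappa>0$ and $\inf_KL_K(0)>0$.
\end{cor}

\begin{proof}
Every agent's information matters once $n/N<C$. Since $\kappa\geq\inf_f\sigma_f(\one)$, it suffices to show that $\mathcal IW\neq0$ for $W=(\sum_i\theta_i-C)^+$ on $[0,1]^n$. Otherwise $W$ would be a sum of continuous functions that each omit a variable, and its alternating sum over the vertices of any box would vanish. Take a cube of small side $u$ whose top vertex has all coordinates equal to $(C+u)/n$. Then $W$ equals $u$ at that vertex and zero at the others, a contradiction.
\end{proof}

\section{Conclusion}\label{s:conc}

Linking lets the other decisions stand in for money, but they cannot stand in for a subsidy. Under ex post incentives, linking therefore inherits the classical conflict between efficiency and budget balance, and $\kappa$ measures the cost of that conflict.

Two questions remain. We have shown that (BB) is necessary for $L_K(0)\to0$, and that it characterizes $\kappa=0$. We have not shown that it is sufficient for $L_K(0)\to0$, because our construction secures incentives only near the prior. Nor have we found the limiting loss of fully strategy-proof mechanisms when (BB) fails.

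\appendix
\section{Omitted Proofs}

\subsection{Proofs of Section \ref{s:model}}

Let $f^\circ(\theta)$ be the uniform lottery on $D^*(\theta)$. The \emph{slack} of a constraint (\ref{IC}) is its left side minus its right side.

\begin{lem}\label{l:prelim}
\begin{enumerate}[(i)]
\item $\Lambda\subset\R^n_+$.
\item For each $\lambda\in\Lambda$, there is $C_\lambda>0$ with $C_\lambda\one-\lambda\in\Lambda$.
\item Some $t^\circ\in T(f^\circ)$ has positive slack whenever $D^*(\theta)\neq D^*(\theta')$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $\theta\sim_i\theta'$ with $D^*(\theta)\neq D^*(\theta')$, and let
\[
w=v(f^\circ(\theta),\theta)-v(f^\circ(\theta'),\theta)+v(f^\circ(\theta'),\theta')-v(f^\circ(\theta),\theta').
\]
Then $w_j=0$ for $j\neq i$ and $\one\cdot w>0$, so $w_i>0$. Every $\lambda\in\Lambda$ has $\lambda\cdot w\geq0$, and hence $\lambda_i\geq0$.

(ii) The decisions in $D^*(\theta)$ tie under both $\one$ and $\lambda$, and they strictly beat all others under $\one$. Any large $C_\lambda$ therefore works.

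(iii) Let $t^\circ_i(\theta)=\sum_{j\neq i}v_j(f^\circ(\theta),\theta_j)+\gamma|D^*(\theta)|$ with $\gamma>0$. The slack is
\[
\big[W(\theta)-\one\cdot v(f^\circ(\theta'),\theta)\big]+\gamma\big[|D^*(\theta)|-|D^*(\theta')|\big].
\]
If $D^*(\theta')\not\subset D^*(\theta)$, then the first bracket is positive and dominates for small $\gamma$. Otherwise the first bracket is zero, and the second is positive unless the two sets coincide, in which case it is zero.
\end{proof}

\paragraph{Proof of Lemma \ref{l:kappa}}
\begin{proof}
Taking $\lambda=\one$ gives $\kappa\geq0$. The vector $y_i=\sd(t^\circ_i)$ is feasible with $f^\circ$, so $\kappa<\infty$. If (BB) holds, then $y=0$ is feasible.

Conversely, let $(f_m,y_m)$ be feasible with $\one\cdot y_m\to0$. Passing to a subsequence, $f_m$ converges to an efficient $f$. Fix $\lambda\in\Lambda$. Feasibility at $C_\lambda\one-\lambda$ gives
\[
\sigma_{f_m}(\lambda)\leq\lambda\cdot y_m\leq C_\lambda\one\cdot y_m\to0.
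\]
Take $t^m\in T(f_m)$ attaining $\sigma_{f_m}(\lambda)$. Since (\ref{IC}) bounds the variation of $t_i^m$ in $\theta_i$, subtracting a function of $\theta_{-i}$ from each $t^m_i$ yields a bounded sequence $\tilde t^m\in T(f_m)$. It has a limit point $\tilde t\in T(f)$.

Let $H$ be the linear space of functions $\sum_i\lambda_ih_i(\theta_{-i})$. If $\lambda\neq0$, then $H$ contains the constants, so the distance from $\lambda\cdot\tilde t^m$ to $H$ tends to zero. Hence $\lambda\cdot\tilde t=\sum_i\lambda_ih_i(\theta_{-i})$ for some $h$, and the transfers $\tilde t_i-h_i$ are as required by (BB). The case $\lambda=0$ is trivial.
\end{proof}

\subsection{Proofs of Section \ref{s:ds}}

\paragraph{Proof of Lemma \ref{l:lower}}
\begin{proof}
We may assume that $\ell(M_m)/s_m$ converges to a finite limit. Define the average outcome under truth-telling,
\[
g_m(\theta)=\frac1{K_m}\sum_k\E\big[M_m^k\mid\theta^k=\theta\big].
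\]
Then $\ell(M_m)=\E[W(\theta)-\one\cdot v(g_m(\theta),\theta)]$. This tends to zero, so along a subsequence $g_m$ converges to an efficient rule $f$. Let
\[
y_m=\frac1{s_m}\E\big[v(f(\theta),\theta)-v(g_m(\theta),\theta)\big].
\]
For $\lambda\in\Lambda$ we have $0\leq\lambda\cdot y_m\leq C_\lambda\one\cdot y_m=C_\lambda\ell(M_m)/s_m$. The projections of $y_m$ on the span of $\Lambda$ are thus bounded. Along a further subsequence they converge to some $y$, with $\one\cdot y=\lim\ell(M_m)/s_m$.

It remains to show that $\lambda\cdot y\geq\sigma:=\sigma_f(\lambda)$ for each $\lambda\in\Lambda$. We may assume $\sigma>0$. Below, $i$ ranges over the agents with $\lambda_i>0$.

\paragraph{Step 1.} Construct the deviations.

The set $\{\lambda\cdot t:t\in T(f)\}$ is a polyhedron in $L^2(P)$ that is invariant under adding constants. Its point of least norm is therefore $\sigma z$, where $\E z=0$ and $\E z^2=1$. By the projection inequality, $\E[z\,\lambda\cdot t]\geq\sigma$ for all $t\in T(f)$. Since $T(f)$ is a product, each $\beta_i=\min_{t_i\in T_i(f)}\E[zt_i]$ is finite, and $\sum_i\lambda_i\beta_i\geq\sigma$. The dual of this linear program gives numbers $\xi_i(\theta,\theta')\geq0$, for distinct $\theta\sim_i\theta'$, such that
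\begin{align}
\sum_{\theta'}\big[\xi_i(\theta,\theta')-\xi_i(\theta',\theta)\big]&=P(\theta)z(\theta)\quad\text{for all }\theta,\label{flow}\\
\sum_{\theta,\theta'}\xi_i(\theta,\theta')\big[v_i(f(\theta'),\theta_i)-v_i(f(\theta),\theta_i)\big]&=\beta_i.\label{value}
\end{align}

Fix $a\in(0,1)$, and let $r=as_m$ and $Q=(1+rz)P$. For large $m$, $Q$ is a distribution with full support. Draw the true profiles independently from $Q$. Independently in each problem, let agent $i$ turn $\theta$ into $\theta'$ with probability $r\xi_i(\theta,\theta')/Q(\theta)$, and report truthfully otherwise. These probabilities sum to at most one for large $m$.

By (\ref{flow}), the reported profiles are independent draws from $P$. Given the true and reported profiles in one problem, the reports in the other problems are still independent draws from $P$. By (\ref{value}) and $g_m\to f$, agent $i$'s expected payoff is therefore
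\begin{align*}
&\E_Q\big[v_i(g_m(\theta),\theta_i)\big]+r\sum_{\theta,\theta'}\xi_i(\theta,\theta')\big[v_i(g_m(\theta'),\theta_i)-v_i(g_m(\theta),\theta_i)\big]\\
&\qquad=\E_Q\big[v_i(g_m(\theta),\theta_i)\big]+r\beta_i+o(s_m).
\end{align*}

\paragraph{Step 2.} Show that these deviations gain at most $o(s_m)$.

Let $A$ be the set of $\epsilon_m$-manipulable profiles. Since payoffs are bounded, it suffices to show that $Q^{K_m}(A)=o(s_m)$. If $\pi_m=0$, then $A$ is empty. Otherwise, use
\[
\E(1+rz)^{1/a}=1+(1-a)s_m^2/2+O(s_m^3)
\]
and H\"older's inequality to obtain
\[
Q^{K_m}(A)\leq\pi_m^{1-a}\big(\E(1+rz)^{1/a}\big)^{aK_m}\leq\pi_m^{\,1-a-a(1-a)(1+o(1))}=\pi_m^{\,(1-a)^2-o(1)}=o(s_m).
\]

\paragraph{Step 3.} Add up.

Because $\lambda\in\Lambda$, the $\lambda$-weighted sum of truthful payoffs under $Q$ is at most $\E_Q[\lambda\cdot v(f(\theta),\theta)]$. Steps 1 and 2 then give
\[
\E_Q\big[\lambda\cdot v(f(\theta),\theta)-\lambda\cdot v(g_m(\theta),\theta)\big]\geq as_m\sigma-o(s_m).
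\]
The integrand is nonnegative and $Q\leq(1+o(1))P$, so the left side is at most $(1+o(1))s_m\lambda\cdot y_m$. Hence $\lambda\cdot y\geq a\sigma$. Let $a\to1$.
\end{proof}

\paragraph{Proof of Theorem \ref{t:ds}}
\begin{proof}
By Lemma \ref{l:kappa}, $\kappa>0$. If (i) fails, then there are mechanisms $M_m$ with loss below $1/m$ and no $(1/m)$-manipulable profile. This contradicts Lemma \ref{l:lower} with $s_m=m^{-1/2}$ and $\pi_m=0$.

If (ii) fails, then there are mechanisms with $K_m\to\infty$ and $\ell(M_m)\to0$ that are manipulable with probability at most $e^{-\rho K_m}$. For large $m$, Lemma \ref{l:lower} applies with $s_m=\max\{\sqrt{\ell(M_m)},1/K_m\}$, and again gives a contradiction.
\end{proof}

\subsection{Proofs of Section \ref{s:rate}}

A \emph{switch} is a triple $(\theta,d,d')$ with $d\in D^*(\theta)$ and $d'\in D$. Its \emph{effect} is the vector $v(d',\theta)-v(d,\theta)$. By Farkas' lemma, the effects of all switches generate the cone
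\[
\mathcal C=\{w\in\R^n:\lambda\cdot w\leq0\text{ for all }\lambda\in\Lambda\}.
\]
A switch is \emph{safe} if, for every $i$ and every $\theta'\sim_i\theta$ with $D^*(\theta')=D^*(\theta)$,
\[
v_i(d',\theta'_i)-v_i(d,\theta'_i)\leq v_i(d',\theta_i)-v_i(d,\theta_i).
\]

\begin{lem}\label{l:safe}
The effects of safe switches generate $\mathcal C$.
\end{lem}

\begin{proof}
Call a switch \emph{neutral} if $d'\in D^*(\theta)$. A neutral switch is safe: its effects at $\theta$ and $\theta'$ both sum to zero and agree outside coordinate $i$, so they are equal. Neutral switches can be reversed, so their effects generate a linear space $V$ orthogonal to $\one$. Every other effect $w$ has $\one\cdot w<0$. The image of $\mathcal C$ in $\R^n/V$ is therefore a pointed, finitely generated cone. It is generated by its extreme rays, each of which contains the image of the effect of a non-neutral switch. We need to find a safe switch on each such ray.

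Take a non-neutral switch $(\theta,d,d')$ on the ray, with effect $w$. If it is not safe, replace $\theta$ by a profile $\theta'$ that violates the definition. This preserves $D^*$, raises one coordinate of the effect and leaves the others unchanged. After finitely many steps we reach a safe non-neutral switch with effect $w'\geq w$. By Lemma \ref{l:prelim}(i), $w-w'\in\mathcal C$. Since $w=w'+(w-w')$ and the ray is extreme, the image of $w'$ lies on the ray. It is nonzero because $\one\cdot w'<0$.
\end{proof}

\paragraph{Proof of Theorem \ref{t:rate}}
\begin{proof}
Let $s=\sqrt{2\log(1/\pi_K)/K}$. The hypotheses give $s\to0$, $K^{-1/2}=o(s)$, and $\pi_K^{\,b}=o(s)$ for every $b>0$. The lower bound thus follows from Lemma \ref{l:lower}.

For the upper bound, fix a feasible pair $(f_0,y)$ in (\ref{kappa}) and $\epsilon>0$. Let $\eta=(1+\epsilon)s$. Constants in $O(\cdot)$ may depend on these choices, but not on $K$ or the reports. Write $\langle h,\nu\rangle=\sum_\theta h(\theta)\nu(\theta)$.

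\paragraph{Step 1.} Choose the rule and the transfer schemes.

The set $\Lambda_1=\{\lambda\in\Lambda:\one\cdot\lambda=1\}$ is compact and generates $\Lambda$. It is covered by the open sets $\{\lambda:\sd(\lambda\cdot t)<\lambda\cdot y+\epsilon\}$, $t\in T(f_0)$. Take a finite subcover. Let $f=(1-\alpha)f_0+\alpha f^\circ$, and replace each selected $t$ by $(1-\alpha)t+\alpha t^\circ$. The slack is linear in the rule and the transfers. For a small fixed $\alpha>0$, we thus obtain a finite set $\mathcal T\subset T(f)$ such that:
\begin{enumerate}[(a)]
\item the support of $f(\theta)$ is $D^*(\theta)$;
\item every $t\in\mathcal T$ has positive slack whenever $D^*(\theta)\neq D^*(\theta')$;
\item for each $\lambda\in\Lambda_1$, some $t\in\mathcal T$ has $\sd(\lambda\cdot t)\leq\lambda\cdot y+2\epsilon$.
\end{enumerate}

\paragraph{Step 2.} Define the mechanism.

Let $\mu\in\Delta(\Theta)$ be the empirical distribution of the $K$ reported profiles, and let $\chi(\mu)^2=\sum_\theta(\mu(\theta)-P(\theta))^2/P(\theta)$. Call $\mu$ \emph{typical} if $\chi(\mu)\leq\eta$. If $\mu$ is not typical, use the lottery $\bar f=\E f$ in every problem. If $\mu$ is typical, define the accounts
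\[
w_i(\mu)=-\eta(y_i+2\epsilon)+\min_{t\in\mathcal T}\langle t_i,\mu-P\rangle.
\]
For $\lambda\in\Lambda_1$ and $t$ as in (c), nonnegativity of $\lambda$ and the Cauchy--Schwarz inequality give
\[
\lambda\cdot w(\mu)\leq-\eta(\lambda\cdot y+2\epsilon)+\sd(\lambda\cdot t)\,\chi(\mu)\leq0.
\]
Hence $w(\mu)\in\mathcal C$, and $w(\mu)=O(\eta)$. By Lemma \ref{l:safe} and Carath\'eodory's theorem, $w(\mu)$ is a nonnegative combination of linearly independent effects of safe switches. There are finitely many such families, so the coefficients are $O(\eta)$.

Start from $f$. For each switch $(\theta,d,d')$ with coefficient $\zeta$, move probability $\zeta/\mu(\theta)$ from $d$ to $d'$ at the profile $\theta$. Call the result $g_\mu$. For large $K$, we have $\mu\geq P/2$, so $g_\mu-f=O(\eta)$ and, by (a), $g_\mu$ is a rule. The mechanism applies $g_\mu$ in every problem. With $u_i(\theta)=v_i(f(\theta),\theta_i)$, agent $i$'s payoff from truthful reports with typical distribution $\mu$ is exactly
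\begin{equation}\label{truth}
\langle u_i,\mu\rangle+w_i(\mu).
\end{equation}

\paragraph{Step 3.} Show that typical profiles are not manipulable for large $K$.

Let the true distribution $\mu$ be typical, and let agent $i$'s misreport produce the distribution $\mu'$.

\emph{Case 1: $\mu'$ is typical.} Let $t\in\mathcal T$ attain the minimum in $w_i(\mu)$, and let $\phi=u_i+t_i$. We claim that for all $\theta\sim_i\theta'$,
\begin{equation}\label{sub}
v_i(g_{\mu'}(\theta'),\theta_i)-v_i(g_{\mu'}(\theta'),\theta'_i)\leq\phi(\theta)-\phi(\theta').
\end{equation}
With $f$ in place of $g_{\mu'}$, this is (\ref{IC}). If $D^*(\theta)\neq D^*(\theta')$, then the slack in (b) absorbs the $O(\eta)$ perturbation. If $D^*(\theta)=D^*(\theta')$, then every safe switch at $\theta'$ weakly lowers the left side. This proves the claim.

Apply (\ref{sub}) to the true and reported profiles in each problem, and average. By (\ref{truth}) at $\mu'$, the deviation pays at most
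\[
\langle u_i,\mu'\rangle+w_i(\mu')+\langle\phi,\mu-\mu'\rangle=\langle u_i,\mu\rangle+w_i(\mu')+\langle t_i,\mu-\mu'\rangle.
\]
By the choice of $t$, we have $w_i(\mu')\leq w_i(\mu)+\langle t_i,\mu'-\mu\rangle$. The deviation therefore pays at most (\ref{truth}).

\emph{Case 2: $\mu'$ is not typical.} The deviation pays $\E v_i(\bar f,\theta_i)+O(\eta)$, whereas the truth pays $\E u_i+O(\eta)$. Draw $\theta$ from $P$, and obtain $\theta'$ by redrawing $\theta_i$ independently. Then $\theta'$ has distribution $P$ and is independent of $\theta_i$. For any $t\in\mathcal T$, the expected slack of (\ref{IC}) is thus $\E u_i-\E v_i(\bar f,\theta_i)$. This is positive by (b) and the assumption that agent $i$'s information matters. The deviation is therefore unprofitable for large $K$.

\paragraph{Step 4.} Bound the probability of manipulation and the loss.

The relative entropy of $\mu$ with respect to $P$ is convex in $\mu$ and equals $\chi(\mu)^2/2+O(\chi(\mu)^3)$ near $P$. It is thus at least $(1-o(1))\eta^2/2$ at every atypical $\mu$. By Sanov's bound (Cover and Thomas, 2006, Theorem 11.4.1), a set of empirical distributions on which the relative entropy is at least $h$ has probability at most $(K+1)^{|\Theta|}e^{-Kh}$. So atypical profiles have probability at most
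\[
(K+1)^{|\Theta|}\,\pi_K^{\,(1+\epsilon)^2(1-o(1))},
\]
which is below $\pi_K$ for large $K$ because $\log(1/\pi_K)/\log K\to\infty$.

At a typical profile, total payoff falls short of the first best $\langle W,\mu\rangle$ by
\[
-\one\cdot w(\mu)\leq\eta(\one\cdot y+2n\epsilon)+O(\chi(\mu)).
\]
Since $\E\chi(\mu)^2=(|\Theta|-1)/K$, the last term has expectation $O(K^{-1/2})=o(s)$. Atypical profiles contribute $O(\pi_K)=o(s)$. Hence
\[
\limsup_{K\to\infty}L_K(\pi_K)/s\leq(1+\epsilon)(\one\cdot y+2n\epsilon).
\]
Let $\epsilon\to0$, and take the infimum over feasible $(f_0,y)$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ball, I. and D. Kattwinkel (2023). Quota mechanisms: Finite-sample optimality and robustness. Working paper.

Cole, R., V. Gkatzelis and G. Goel (2013). Mechanism design for fair division: Allocating divisible items without payments. \emph{ACM Conference on Electronic Commerce}.

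Cover, T. and J. Thomas (2006). \emph{Elements of Information Theory}, 2nd ed. Wiley.

Fudenberg, D. and D. Levine (1994). Efficiency and observability with long-run and short-run players. \emph{Journal of Economic Theory} 62.

Green, J. and J.-J. Laffont (1979). \emph{Incentives in Public Decision-Making}. North-Holland.

Guo, M. and V. Conitzer (2010). Strategy-proof allocation of multiple items between two agents without payments or priors. \emph{AAMAS}.

Halpern, D., A. Psomas and S. Zhang (2026). Truthful fair division under stochastic valuations. arXiv:2602.12359.

Holmstr\"om, B. (1977). \emph{On Incentives and Control in Organizations}. Ph.D. thesis, Stanford University.

Hortala-Vallve, R. (2010). Inefficiencies on linking decisions. \emph{Social Choice and Welfare} 34.

Jackson, M. and H. Sonnenschein (2007). Overcoming incentive constraints by linking decisions. \emph{Econometrica} 75.

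Legros, P. and S. Matthews (1993). Efficient and nearly-efficient partnerships. \emph{Review of Economic Studies} 60.

Matsushima, H., K. Miyazaki and N. Yagi (2010). Role of linking mechanisms in multitask agency with hidden information. \emph{Journal of Economic Theory} 145.

Miller, D. (2012). Robust collusion with private information. \emph{Review of Economic Studies} 79.

Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics} 16.

Walker, M. (1980). On the nonexistence of a dominant strategy mechanism for making optimal public decisions. \emph{Econometrica} 48.

\endgroup
\end{document}
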